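\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{corintr}[thmintr]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Symplectic dynamics of Legendrian torus complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

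\begin{abstract}
We determine the topology of compact contact manifolds that have no short periodic Reeb orbits and whose boundary is modelled on that of a neighbourhood of a Legendrian torus. This is the critical case of a theorem of Barth--Schneider--Zehmisch on isotropic tori. Unlike in the subcritical case, non-contractible orbits have to be taken into account. We find the optimal period bound for both kinds of orbits.
\end{abstract}

\maketitle

\section{Introduction}

A neighbourhood of a closed Legendrian submanifold $Q$ is modelled on the $1$-jet space $\R\times T^*Q$, see \cite{gei}. Suppose that a disc bundle in this space is replaced by a compact contact manifold $M$ with the same contact form near the boundary. One would like to know whether a change of topology forces a periodic Reeb orbit, and how long this orbit can be.

The corresponding question for subcritical isotropic submanifolds has been studied with holomorphic discs. For a point it was answered by Eliashberg--Hofer \cite{eh} in dimension three and by Geiges--Zehmisch \cite{gz} in higher dimensions. Barth--Schneider--Zehmisch \cite[Theorem 1]{bsz} treat the isotropic torus $T^d$ in dimension $2n+1$ for $d<n$. If $\partial M$ sits in $\R\times T^*T^d\times D^2\times\C^{n-1-d}$ and no contractible orbit has period less than $\pi$, they show that $M$ is diffeomorphic to $T^d\times D^{2n+1-d}$; for $n=2$ they obtain a homotopy equivalence. Kwon--Wiegand--Zehmisch \cite{kwz} pass from tori to other subcritical submanifolds; see \cite{busz} for a recent account. One cannot prove such results by following the Reeb flow through $M$, because aperiodic flows may have trapped orbits \cite{grz}.

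In these works the discs come from a $\C$-factor of the model, which a Legendrian does not have. In dimension three other methods are available. Kegel--Schneider--Zehmisch \cite{ksz} consider aperiodic forms whose boundary is modelled on a torus in $\R^3$, and Colin--Ghiggini--Honda \cite{cgh} characterise product sutured $3$-manifolds by aperiodicity. The subject of this article is the critical case $d=n$ in all dimensions. For $n=1$ only the period bounds are new.

\subsection{Main result}

Let $T^n=\R^n/2\pi\Z^n$, and let
\[
A:=S^1\times\big[-\tfrac14,\tfrac14\big]\subset T^*S^1
\]
be the annulus of area $\pi$ about the zero section. With $k=\min(n,2)$ the model is
\[
Z:=\R\times A^k\times T^*T^{n-k}\subset\R\times T^*T^n,
\qquad
\alpha_Z:=\rmd b+\sum_{j=1}^np_j\rmd q_j\,.
\]
Let $(M,\alpha)$ be a compact, connected strict contact manifold of dimension $2n+1\geq3$. As in \cite{bsz}, a {\bf contact embedding} of $\partial M$ into $Z$ is an embedding $\varphi$ of a collar of $\partial M$ into $\Int Z$ with $\varphi^*\alpha_Z=\alpha$ and the following properties:
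\begin{itemize}
\item the hypersurface $\varphi(\partial M)$ is isotopic in $\Int Z$ to a small sphere bundle $S(T^*T^n\oplus\underline\R)$;
\item the collar is mapped to the bounded side of this hypersurface;
\item no line parallel to the $b$-axis meets the hypersurface more than twice.
\end{itemize}
Write $\inf(\alpha)\in(0,\infty]$ for the infimum of the periods of all periodic Reeb orbits, and $\inf_0(\alpha)$ for the infimum over the contractible ones. Multiply covered orbits are included.

\begin{thmintr}\label{thm:main}
Suppose that $\partial M$ has a contact embedding into $Z$ and that
\[
{\textstyle\inf_0}(\alpha)\geq\pi
\qquad\text{and}\qquad
\inf(\alpha)\geq\frac\pi2\,.
\]
If $n\neq2$, then $M$ is diffeomorphic to $T^n\times D^{n+1}$. If $n=2$, the two manifolds are homeomorphic and their interiors are diffeomorphic.
\end{thmintr}

For aperiodic $\alpha$ one may replace $Z$ by all of $\R\times T^*T^n$, by rescaling. In the subcritical theorem only contractible orbits matter, and only one factor of the model is bounded. Neither feature survives in the critical case, and both constants in Theorem \ref{thm:main} are optimal.

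\begin{thmintr}\label{thm:sharp}
Let $n\geq1$ and $\varepsilon>0$. Each of the following is realised by some $(M,\alpha)$ that is not homotopy equivalent to $T^n$.
\begin{enumerate}
\item[(a)] $\partial M$ has a contact embedding into $Z$, $\inf_0(\alpha)=\infty$ and $\inf(\alpha)>\pi/2-\varepsilon$.
\item[(b)] $\partial M$ has a contact embedding into $Z$, and $\inf(\alpha)>\pi-\varepsilon$.
\item[(c)] For $n\geq2$: $\partial M$ has a contact embedding into $\R\times A\times T^*T^{n-1}$, $\inf_0(\alpha)=\infty$ and $\inf(\alpha)>1/\varepsilon$.
\end{enumerate}
\end{thmintr}

Theorem \ref{thm:main} follows from a more general statement. Let $(V,\lambda_V)$ be a point or the completion of a connected Liouville domain, and let $k\in\{1,2\}$. Consider $\R\times\Int(A)^k\times V$, of dimension $2n+1$, with the contact form $\rmd b+\sum_{j=1}^kp_j\rmd q_j+\lambda_V$. A {\bf box} is a subset
\[
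B=[-b_0,b_0]\times\big(S^1\times[-r,r]\big)^k\times V_0\,,
\]
where $r<1/4$ and $V_0\subset V$ is a compact domain. A {\bf modification} of $\R\times A^k\times V$ is a connected strict contact manifold $(\hat Z,\hat\alpha)$ obtained from $\R\times\Int(A)^k\times V$ by replacing a box $B$ with a compact piece $\hat B$ that agrees with $B$ near the boundary.

We regard $T^k\times V$ as a subset of $\hat Z$ by placing it at a level $b<-b_0$. Let $e_j$ be the free homotopy class of the $q_j$-circle. A periodic Reeb orbit in $\hat Z$ is {\bf short} if it is contractible with period less than $\pi$, or lies in one of the classes $\pm e_j$, $j\leq k$, and has period less than $\pi/2$.

\begin{thmintr}\label{thm:general}
Let $\hat Z$ be a modification of $\R\times A^k\times V$ without short orbits. If $k=1$, assume that $V$ is a point or that $e_1$ is not contractible in $\hat Z$. Then the inclusion $T^k\times V\to\hat Z$ is surjective on $\pi_1$, and it is an isomorphism on homology with coefficients in any local system on $\hat Z$. If $\pi_1V$ has no non-trivial perfect normal subgroup, the inclusion is a homotopy equivalence.
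\end{thmintr}

\begin{corintr}\label{cor:product}
Let $Q=T^2\times Q'$ be closed and connected of dimension $n\geq3$. Assume that $\pi_1Q'$ has no non-trivial perfect normal subgroup and that $\mathrm{Wh}(\pi_1Q)=0$; for instance, $\pi_1Q'$ may be trivial or free abelian. Then Theorem \ref{thm:main} holds for the Legendrian $Q$, with $Z=\R\times A^2\times T^*Q'$ and with the disc bundle $D(T^*Q\oplus\underline\R)$ in place of $T^n\times D^{n+1}$.
\end{corintr}

\subsection{Filling by holomorphic spheres}

We use the degree method of Eliashberg--Floer--McDuff \cite{mcd} in the form given to it by Barth--Geiges--Zehmisch \cite{bgz}. Collapsing the boundary circles of the annuli turns $\hat Z$ into a stable Hamiltonian manifold $N$. Each annulus gives a family of closed holomorphic spheres in $\R\times N$.

Compactness can fail in two ways. First, the spheres may stretch in the $\R$-direction. As in Hofer's work \cite{hof} this produces a periodic orbit, and we show that the orbit is short. Second, a sphere may break into two halves. For the first family this would make $e_1$ contractible, which we rule out with the second family.

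The idea of playing two such families against each other is due to Geiges--Kwon--Zehmisch \cite{gkz}. They used it for symplectic fillings of $ST^*T^n$, which were studied independently by Bowden--Gironella--Moreno \cite{bgm}.

\subsection{Relevance of the torus}

The second circle factor cannot be dropped easily, even for aperiodic forms. If Theorem \ref{thm:general} held for all aperiodic modifications with $k=1$, the Weinstein conjecture would follow for all Liouville fillable contact manifolds, see Remark \ref{rem:weinstein}.

Two questions are not settled here. One is the case of an arbitrary closed Legendrian. The other is the diffeomorphism type of the compact manifold $M$ for $n=d=2$, where at most one candidate besides $T^2\times D^3$ remains. For $n=2$, $d=1$ classical surgery theory improves the homotopy equivalence of \cite{bsz} to a diffeomorphism, see Remark \ref{rem:five}. Thus the homeomorphism type of $M$ is determined in the whole range $0\leq d\leq n$, and so is the diffeomorphism type unless $n=d=2$.

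\section{Standard holomorphic spheres}

Let $\hat Z$ be a modification of $\R\times A^k\times V$ without short orbits.

\subsection{Collapsing the boundary}

Fix $\rho\in(r,1/4)$ and set
\[
E:=4\pi\rho<\pi\,.
\]
We delete from $\hat Z$ the points outside $\hat B$ at which some $|p_j|\geq\rho$, and keep the name $\hat Z$. This affects neither the homotopy type nor the periodic orbits. The function
\[
w=\sqrt{\frac{\rho+p}{\rho-p}}\;\rme^{\rmi q}
\]
identifies $S^1\times(-\rho,\rho)$ with $\C^*$. It takes $\rmd p\wedge\rmd q$ to the Fubini--Study form of total area $E$. Let $N$ be the result of replacing $B$ by $\hat B$ in $\R\times(\CP^1)^k\times V$. Outside $\hat B$ we have coordinates $b$, $w_j$ and $v\in V$. Set
\[
D_j^-:=\{w_j=0\}\,,\qquad D_j^+:=\{w_j=\infty\}\,,\qquad D:=\bigcup_{j=1}^k\big(D_j^-\cup D_j^+\big)\,.
\]
Then $N\setminus D=\hat Z$, and a small meridian of $D_j^\pm$ represents $e_j$ up to sign. The form $\rmd\hat\alpha$ extends to a closed $2$-form $\omega$ on $N$. The Reeb vector field extends by $\partial_b$ to a vector field $R$ that spans $\ker\omega$.

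\subsection{An almost complex structure}\label{subsec:acs}

Choose compactly supported functions $h$ on $(-\rho,\rho)$ and $\eta$ on $V$ with $h(p)=p$ near $[-r,r]$ and $\eta=1$ near $V_0$. Define a $1$-form $\mu$ on $N$ by $\mu=\hat\alpha$ on $\hat B$ and
\[
\mu=\rmd b+\beta\,,\qquad\beta:=\sum_{j=1}^kh(p_j)\rmd q_j+\eta\lambda_V\,,
\]
elsewhere. Then $\mu(R)=1$ and $i_R\rmd\mu=0$.

Let $J_V$ be a compatible almost complex structure on $V$ that is invariant under the Liouville flow near infinity. Choose an $\omega$-compatible complex structure on $\ker\mu$ which, outside $\Int\hat B$, is the lift of $\rmi^{\oplus k}\oplus J_V$. Extend it to a translation invariant almost complex structure $J$ on $\R\times N$ by $J\partial_a=R$, where $a$ is the coordinate on $\R$. Lengths and areas are measured with
\[
g=\rmd a^2+\mu^2+\omega(\,.\,,J\,.\,)\,.
\]
This metric is complete, its curvature is bounded, and its injectivity radius is bounded below.

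Since $i_R\rmd\mu=0$ and $\beta$ has compact support, there is $C>0$ with
\begin{equation}\label{eq:C}
|\rmd\mu(\xi,J\xi)|\leq C\,\omega(\xi,J\xi)
\end{equation}
for all tangent vectors $\xi$. For $0<\epsilon\leq1/2$ the closed form $\Omega_\epsilon:=\omega+\epsilon\,\rmd(a\mu)$ therefore satisfies
\begin{equation}\label{eq:tame}
\Omega_\epsilon(\xi,J\xi)\geq\epsilon|\xi|^2
\qquad\text{on}\quad\big\{|a|\leq1/(2C\epsilon)\big\}\,.
\end{equation}
So on every slab $[-t,t]\times N$ the structure $J$ is uniformly tamed by a bounded symplectic form. Hence the monotonicity lemma \cite[Proposition 4.3.1]{sik} applies: a non-constant closed holomorphic curve has a definite amount of area in each unit ball centred at one of its points. In particular, an area bound for connected closed curves gives a diameter bound.

\subsection{The standard spheres}

A map $(a,b,\sigma)$ from a Riemann surface to $\R\times\R\times\big((\CP^1)^k\times V\big)$ is holomorphic for the model structure if and only if $\sigma$ is holomorphic and
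\[
-\rmd a\circ\rmi=\rmd b+\sigma^*\beta\,.
\]
Let $\psi$ be the rotationally symmetric function on $\CP^1$ with $\psi(0)=0$ and $\rmd\psi=h(p)\,\rmd\log|w|$, so that $-\rmd\psi\circ\rmi=h(p)\rmd q$. A {\bf standard sphere of type} $j$ is a map $\CP^1\to\R\times(N\setminus\Int\hat B)$ with $a=\psi(z)$, $w_j=z$ and all other coordinates constant. It is holomorphic.

Standard spheres have first Chern number $2$, and their linearised Cauchy--Riemann operator is onto. Indeed, the operator preserves the trivial line bundle spanned by $\partial_a,\partial_b$. On this bundle and on the quotient $\mathcal O(2)\oplus\underline\C^{n-1}$ it is the usual $\bar\partial$.

\section{A moduli problem}

\subsection{Energy}\label{subsec:energy}

We write maps into $\R\times N$ as $u=(a,f)$ and call $\int f^*\omega$ the {\bf energy}. For a closed curve it equals $\int u^*\Omega_\epsilon$.

Let $u$ be a sphere that is holomorphic for an almost complex structure equal to $J$ outside $\R\times\Int\hat B$. If $f$ misses $\Int\hat B$, it projects to a holomorphic sphere in $(\CP^1)^k\times V$, whose $V$-component is constant by exactness. Its energy then lies in $E\Z$. This applies in particular if the image of $f$ lies in $D$.

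If the image of $f$ does not lie in $D$, then $f$ meets each $D_j^\pm$ in finitely many points of positive multiplicity, because $w_j\circ f$ is holomorphic near these points. Let $\Delta$ be all of $\CP^1$, or a smooth disc in $\CP^1$ with $f(\partial\Delta)\cap D=\emptyset$. Let $m(\Delta)$ be the total multiplicity of the intersections of $f|_\Delta$ with all the $D_j^\pm$. Since $p_j\to\pm\rho$ at $D_j^\pm$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_\Delta f^*\omega=\int_{\partial\Delta}f^*\hat\alpha+\frac E2\,m(\Delta)\,.
\end{equation}
In every case the energy of a sphere is a multiple of $E/2$.

\subsection{Bounds in the $\R$-direction}

The next lemma is the only place where the Reeb dynamics enters. The proof follows the level curves of $a$, in the spirit of \cite{hof,fh}, and needs no non-degeneracy assumption. Write $\osc a=\max a-\min a$.

\begin{lem}\label{lem:height}
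There is $L_0$ such that $\osc a\leq L_0$ for every $J$-holomorphic sphere $(a,f)$ of energy at most $E$.
\end{lem}

\begin{proof}
Suppose that $u_\nu=(a_\nu,f_\nu)$ are such spheres with $\osc a_\nu\to\infty$. The form $f_\nu^*\omega$ is non-negative. After translating we may therefore assume that the image of $a_\nu$ contains $[-1,1]$ and that
\[
\varepsilon_\nu:=\int_{\{|a_\nu|\leq1\}}f_\nu^*\omega\longrightarrow0\,.
\]

{\it Step 1: An almost periodic level curve.}
For a regular value $t$ orient $\Gamma_t=a_\nu^{-1}(t)$ as the boundary of $\{a_\nu\leq t\}$. The form $f_\nu^*\mu=-\rmd a_\nu\circ\rmi$ is positive along $\Gamma_t$. Put $\ell(t)=\int_{\Gamma_t}f_\nu^*\mu$. By Stokes' theorem and \eqref{eq:C},
\[
\ell(t)\leq CE\,,\qquad|\ell(t)-\ell(t')|\leq C\varepsilon_\nu
\]
for regular $t,t'\in[-1,1]$. The area form of $u_\nu$ is $\rmd a_\nu\wedge f_\nu^*\mu+f_\nu^*\omega$, so the area of $\{|a_\nu|\leq1\}$ is $\int_{-1}^1\ell(t)\,\rmd t+\varepsilon_\nu$. By monotonicity this area is bounded below. Hence there is $c>0$ with $\ell(t)\geq c$ for all regular $t\in[-1,1]$ and all large $\nu$.

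Parametrise $\Gamma_t$ by $\tau$ with $\rmd\tau=f_\nu^*\mu$, and write $\gamma=f_\nu|_{\Gamma_t}$. Then $\dot\gamma-R$ is the component of $\dot\gamma$ in $\ker\mu$. Along $\Gamma_t$ we thus have
\[
f_\nu^*\omega=|\dot\gamma-R|^2\,\rmd a_\nu\wedge f_\nu^*\mu\,.
\]
By the coarea formula there is a regular value $t\in[-1,1]$ with $\int_{\Gamma_t}|\dot\gamma-R|^2\rmd\tau\leq\varepsilon_\nu$. Since $\ell(t)\geq c$, some component of $\Gamma_t$ gives a loop $\gamma_\nu\co\R/T_\nu\Z\to N$ with
\begin{equation}\label{eq:almost}
T_\nu\leq CE\,,\qquad
\frac1{T_\nu}\int_0^{T_\nu}|\dot\gamma_\nu-R|^2\rmd\tau\leq\frac{\varepsilon_\nu}c\longrightarrow0\,.
\end{equation}

{\it Step 2: A periodic orbit.}
The length of $\gamma_\nu$ is $T_\nu(1+o(1))$. If a subsequence of these loops lay in a set carrying a function $\theta$ with $\rmd\theta$ bounded and $\rmd\theta(R)=1$, then \eqref{eq:almost} would give $0=\int_{\gamma_\nu}\rmd\theta=T_\nu(1+o(1))$, which is absurd. Taking $\theta=b$ shows that $\gamma_\nu$ meets $\hat B$ for large $\nu$, so the loops stay in a compact set. Taking for $\theta$ a flow box coordinate shows that $T_\nu$ is bounded away from zero.

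By \eqref{eq:almost} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a periodic orbit $\gamma_\infty$ of $R$ with period $T=\lim T_\nu>0$. The set $D$ is a union of non-periodic orbits, so $\gamma_\infty$ lies in $\hat Z$. For large $\nu$ the loop $\gamma_\nu$ is homotopic to $\gamma_\infty$ in $\hat Z$. Moreover $\int_{\gamma_\nu}\hat\alpha\to T$ by \eqref{eq:almost}.

{\it Step 3: The orbit is short.}
The circle on which $\gamma_\nu$ is defined divides $\CP^1$ into two discs. Let $\Delta$ be the one that induces the opposite orientation on it, and let $\Delta'$ be the other. Formula \eqref{eq:stokes} gives $m(\Delta)+m(\Delta')\leq2$ and
\[
0\leq\int_\Delta f_\nu^*\omega=-\int_{\gamma_\nu}\hat\alpha+\frac E2\,m(\Delta)\,.
\]
We may assume that $m=m(\Delta)$ is independent of $\nu$. Then $0<T\leq mE/2$. If $m=1$, the orbit $\gamma_\infty$ is homotopic in $\hat Z$ to a meridian of some $D_j^\pm$, and $T<\pi/2$. If $m=2$, then $f_\nu(\Delta')\subset\hat Z$, so $\gamma_\infty$ is contractible, and $T<\pi$. In both cases $\gamma_\infty$ is short, contrary to our assumption.
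\end{proof}

\subsection{Perturbing the almost complex structure}

We can now give up translation invariance. Set
\[
L:=2L_0+1\,,\qquad\UU:=(-3L,3L)\times\Int\hat B\,.
\]
Fix $\epsilon$ so that \eqref{eq:tame} holds on $\{|a|\leq3L\}$. Let $J'$ be an almost complex structure that equals $J$ outside $\UU$ and is $C^\infty$-close to $J$. An {\bf admissible sphere} is a non-constant $J'$-holomorphic sphere in $[-2L,2L]\times N$ of energy at most $E$. As $\Omega_\epsilon$ uniformly tames $J'$, admissible spheres have energy $E/2$ or $E$, and their areas and diameters are bounded independently of $J'$.

We use Gromov's compactness theorem \cite[Theorem 5.3.1]{ms} in the following form. Let a sequence of spheres with bounded energy lie in a compact set and be holomorphic for converging tame structures. Then a subsequence converges to a stable map in the same homology class, and the images converge in the Hausdorff sense. If the limit has only one component, the convergence is smooth after reparametrisation.

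\begin{lem}\label{lem:perturbed}
If $J'$ is sufficiently close to $J$, every admissible sphere has $\osc a<L$.
\end{lem}

\begin{proof}
Otherwise there are $J'_\nu\to J$ and admissible spheres with $\osc a_\nu\geq L$. By Lemma \ref{lem:height} they meet $\UU$, so they lie in a compact set. A Gromov limit is $J$-holomorphic and has at most two non-constant components. On its connected image the oscillation of $a$ is at most $2L_0<L$, a contradiction.
\end{proof}

From now on $J'$ is as in the lemma. By the diameter bound there is $b_1>b_0+1$ such that no admissible sphere meets both $\hat B$ and $\{|b|\geq b_1-1\}$. Here and below, a sphere meets a subset of $N$ if its component $f$ does.

\subsection{The moduli spaces}\label{subsec:moduli}

For $j\leq k$ consider admissible spheres $u=(a,f)$ with Chern number and intersection numbers
\[
c_1(u)=2\,,\qquad f\bullet D_j^\pm=1\,,\qquad f\bullet D_i^\pm=0\quad\text{for }i\neq j\,.
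\]
As $D_j^-$ and $D_j^+$ are disjoint, such a sphere lies in neither, and it meets each of them once and transversely. For $i\neq j$ it is either contained in $D_i^\pm$ or disjoint from it. There is a unique parametrisation with
\begin{equation}\label{eq:slice}
f(0)\in D_j^-\,,\qquad f(\infty)\in D_j^+\,,\qquad(w_j\circ f)'(0)=1\,.
\end{equation}
Let $\MM_j$ be the space of these spheres that satisfy \eqref{eq:slice} and $a(0)=0$.

If $u\in\MM_j$ misses $\UU$, it is standard. Indeed, $w_j\circ f(z)=z$, the other $w_i$ and $v$ are constant, and the holomorphic function $a-\psi+\rmi b$ is constant too. In particular, exactly one element of $\MM_j$ passes through each point of $\{|b|\geq b_1-1\}$, namely the standard one.

A {\bf broken sphere of type} $j$ is a pair $(u^-,u^+)$ of admissible spheres of energy $E/2$ with $c_1(u^-)+c_1(u^+)=2$ and
\begin{equation}\label{eq:broken}
f^-(0)\in D_j^-\,,\quad f^+(\infty)\in D_j^+\,,\quad u^-(\infty)=u^+(0)\,,\quad a^-(0)=0\,.
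\end{equation}
By Section \ref{subsec:energy} each half passes through $\UU$ and has just one intersection with $D$, counted with multiplicity. Let $\BB_j$ be the space of broken spheres of type $j$. The group $\C^*\times\C^*$ acts freely on it by reparametrisation.

By Lemma \ref{lem:perturbed} the elements of $\MM_j$ and $\BB_j$ lie in the open set $\{|a|<2L\}$. So the restriction on $a$ in the definition of admissibility does not create a boundary.

\subsection{Convergence}

\begin{lem}\label{lem:compact}
Let $u_\nu\in\MM_j$ be spheres that meet a fixed compact subset of $N$. Then a subsequence converges in $\MM_j$, or Gromov converges to some $(u^-,u^+)\in\BB_j$. In the second case $f_\nu(0)\to f^-(0)$.
\end{lem}

\begin{proof}
The spheres lie in a compact set, so a subsequence has a Gromov limit. It has at most two non-constant components and hence, by stability, no constant ones.

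A single component has the same Chern and intersection numbers as the $u_\nu$. The parametrisation \eqref{eq:slice} depends continuously on the sphere, so the subsequence converges in $\MM_j$.

If there are two components, each has energy $E/2$ and meets $D$ exactly once. By additivity of intersection numbers one of them, $u^-$, meets $D_j^-$ and the other, $u^+$, meets $D_j^+$. The node is therefore not on $D$, and we can choose parametrisations that satisfy the first three conditions in \eqref{eq:broken}. The limit meets $\R\times D_j^-$ only in $u^-(0)$. Hence $u_\nu(0)\to u^-(0)$, which also gives $a^-(0)=0$.
\end{proof}

\subsection{Transversality}

\begin{lem}\label{lem:transverse}
For generic $J'$ the space $\MM_j$ is an oriented manifold of dimension $2n-1$, and $\BB_j$ is a manifold of dimension $2n+1$.
\end{lem}

\begin{proof}
An element of $\MM_j$ that misses $\UU$ is standard, and $J'$ agrees with $J$ to infinite order along it. So it is regular, and $\partial_a$ lies in the kernel of the linearised operator. The condition $a(0)=0$ is therefore transverse there.

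For the other spheres we use the argument of \cite[Sections 3.2, 3.4 and 6.2]{ms}. They are simple, since each meets one of the $D_j^\pm$ exactly once. The two halves of a broken sphere have different images. By \cite[Sections 2.4 and 2.5]{ms}, each sphere in question thus has a non-empty open set of injective points that are mapped into $\UU$ and, in the broken case, away from the other half.

Restrict the universal linearised operator to vector fields that vanish at $0$ and $\infty$. An element annihilating its range vanishes on the open sets just found, because $J'$ can be varied freely there. By unique continuation on $\C^*$ it vanishes identically. Hence the universal moduli spaces of such spheres, and of such pairs, are manifolds on which evaluation at the points $0,\infty$ is a submersion. By the Sard--Smale theorem, for generic $J'$ all these spheres are regular and the point conditions are cut out transversely.

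Parametrised spheres with $c_1=2$ form an oriented manifold of dimension $(2n+2)+4$. The conditions \eqref{eq:slice} define a slice for the M\"obius group. Together with $a(0)=0$ they are cooriented of codimension $7$, which leaves $2n-1$. Pairs of spheres with total Chern number $2$ form a manifold of dimension $2(2n+2)+4$. The conditions \eqref{eq:broken} have codimension $2+2+(2n+2)+1$, which leaves $2n+1$.
\end{proof}

We fix such a $J'$.

\subsection{Exclusion of broken spheres}

The next proposition adapts the idea of \cite{gkz} mentioned in the introduction. Broken spheres of type $2$ are not excluded in its proof, but they occur in codimension two and can be avoided.

\begin{prop}\label{prop:essential}
If $k=2$, then $e_1$ is not contractible in $\hat Z$.
\end{prop}

\begin{proof}
Suppose it is. Take a small disc about $w_1=0$ in the $w_1$-direction, at a level $b>b_1$ and with $w_2=1$. Its boundary can be filled in $\hat Z$. This yields a smooth map $s\co S^2\to N$ for which $s^{-1}(D)$ is a single point $x_0$, the centre of the small disc.

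After a small perturbation away from $x_0$, the map $s$ is transverse to the evaluation maps
\[
\MM_2\times\C^*\to N\,,\quad(u,z)\mapsto f(z)\,,
\qquad
\BB_2\times\CP^1\to N\,,\quad(u^-,u^+,z)\mapsto f^\pm(z)\,.
\]
No perturbation is needed near $x_0$. Over a neighbourhood of $s(x_0)$ the first map is a diffeomorphism, and broken spheres do not reach this neighbourhood. Consider the surface
\[
\PP:=\big\{(u,z,x)\in\MM_2\times\C^*\times S^2\;\big|\;f(z)=s(x)\big\}
\]
and the smooth map
\[
\Theta\co\PP\longrightarrow\CP^1\,,\qquad\Theta(u,z,x):=w_1\big(f(0)\big)\,.
\]
It is well defined because $f(0)\in D_2^-$ lies outside $\hat B$.

If $\Theta(u,z,x)=\infty$, then $f$ meets $D_1^+$ and so is contained in it. As $s$ misses $D_1^+$, the value $\infty$ is not attained. If $\Theta(u,z,x)=0$, then likewise $f$ is contained in $D_1^-$, which forces $x=x_0$. So $\Theta^{-1}(0)$ is a single point. Near this point $x$ is a coordinate on $\PP$ and $\Theta=w_1\circ s$ is a local diffeomorphism.

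Let $\mathcal S\subset\C^*$ be the set of values $w_1(f^-(0))$ of those broken spheres of type $2$ that meet $s(S^2)$. The fibre products of $s$ with the two maps on $\BB_2\times\CP^1$ have dimension $(2n+3)+2-(2n+1)=4$. The $4$-dimensional group $\C^*\times\C^*$ acts freely on them, so there are only countably many orbits. Hence $\mathcal S$ is countable.

By Sard's theorem there is a ray from $0$ to $\infty$ that misses $\mathcal S$ and is transverse to $\Theta$. The preimage of the closed ray is a $1$-manifold with exactly one boundary point. We claim that it is compact, which is a contradiction.

Given a sequence $(u_\nu,z_\nu,x_\nu)$ in it, apply Lemma \ref{lem:compact}. A broken limit would meet $s(S^2)$ and give a point of $\mathcal S$ on the ray. So a subsequence converges to some $(u,z,x)\in\MM_2\times\CP^1\times S^2$. Finally $z\in\C^*$, because $s$ misses $D_2^\pm$.
\end{proof}

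\begin{prop}\label{prop:nobroken}
Under the assumptions of Theorem \ref{thm:general} the space $\BB_1$ is empty.
\end{prop}

\begin{proof}
If $n=1$, then $\BB_1$ is a $3$-manifold with a free action of a $4$-dimensional group, so it is empty. In the other cases $e_1$ is not contractible, by assumption or by Proposition \ref{prop:essential}. For a broken sphere of type $1$, however, the restriction of $f^-$ to the complement of a small disc about $0$ would contract $e_1$ in $\hat Z$.
\end{proof}

\section{The homotopy type}

\subsection{Homology type and fundamental group}

\begin{proof}[{\bf Proof of Theorem \ref{thm:general}}]
Let $\WW\subset\MM_1$ be the open subset of spheres not contained in $D$. These meet $D$ only at $0$ and $\infty$. We obtain a map
\[
\ev\co\WW\times\C^*\longrightarrow\hat Z\,,\qquad(u,z)\longmapsto f(z)\,,
\]
of oriented $(2n+1)$-manifolds. It is proper. Indeed, if $f_\nu(z_\nu)$ converges in $\hat Z$, then by Lemma \ref{lem:compact} and Proposition \ref{prop:nobroken} a subsequence of $(u_\nu,z_\nu)$ converges in $\MM_1\times\CP^1$. The limit satisfies $f(z)\notin D$, so it lies in $\WW\times\C^*$.

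By Section \ref{subsec:moduli} the map $\ev$ is a diffeomorphism over a neighbourhood of
\[
Z_-:=\{b\leq-b_1\}\simeq T^k\times V\,.
\]
Since $\hat Z$ is connected, $\ev$ has degree $\pm1$. Moreover $\ev^{-1}(Z_-)=\WW_-\times\C^*$, where $\WW_-$ consists of the standard spheres with $b\leq-b_1$.

We claim that the map of pairs
\begin{equation}\label{eq:pairs}
\ev\co\big(\WW\times\C^*,\WW_-\times\C^*\big)\longrightarrow(\hat Z,Z_-)
\end{equation}
is homotopic to a map into $Z_-$. As $f(0)\in D_1^-$, there is a continuous function $\delta\co\WW\to(0,1)$ such that $f(z)$ lies in the unmodified region $\{p_1<-r\}$ whenever $|z|=\delta(u)$. First move $z$ radially to this circle. Then, inside $\{p_1<-r\}$, move $b$ linearly to $\min(b,-b_1)$. Both homotopies keep the image of $\WW_-\times\C^*$ in $Z_-$, which proves the claim.

It follows that $\ev$ lifts to the connected covering of $\hat Z$ defined by the image of $\pi_1Z_-$. The lift is proper. If the covering is finite, the degree of $\ev$ is divisible by the number of sheets. If it is infinite, the lift is not onto, so both degrees vanish. Hence there is only one sheet, and $\pi_1Z_-\to\pi_1\hat Z$ is onto.

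Let $\mathcal L$ be a local system on $\hat Z$. Put $Z_+=\hat Z\setminus\Int Z_-$ and $W_+=\ev^{-1}(Z_+)$. By excision and Poincar\'e--Lefschetz duality, every class in $H_*(\hat Z,Z_-;\mathcal L)$ has the form $c\cap[Z_+]$. Here $c\in H_c^*(Z_+;\mathcal L)$, and $[Z_+]$ is the locally finite fundamental class. Because
\[
\ev_*\big(\ev^*c\cap[W_+]\big)=\pm\,c\cap[Z_+]\,,
\]
the map \eqref{eq:pairs} is onto in homology with coefficients in $\mathcal L$. By the claim it is also zero. Thus $H_*(\hat Z,Z_-;\mathcal L)=0$.

Finally take $\mathcal L=\Z[\pi_1\hat Z]$. The preimage of $Z_-$ in the universal cover of $\hat Z$ is connected, and its inclusion is a homology isomorphism. Its fundamental group is the kernel of $\Z^k\times\pi_1V\to\pi_1\hat Z$. This kernel is therefore perfect, and hence a perfect normal subgroup of $\pi_1V$. If it is trivial, $Z_-\to\hat Z$ is a homotopy equivalence by the theorems of Hurewicz and Whitehead.
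\end{proof}

\subsection{A cobordism}\label{subsec:cobordism}

Let $M$ be as in Theorem \ref{thm:main}, where $Q=T^n$, or as in Corollary \ref{cor:product}. Let $\hat Z$ be the modification obtained by gluing $M$ to the closure of the unbounded side of $\varphi(\partial M)$ in $\Int Z$.

By isotopy extension, $\hat Z\setminus\Int M$ is diffeomorphic to the complement in $\Int Z$ of a small open disc bundle, by a map that is the identity outside a compact set. Hence $\hat Z$ deformation retracts to $M$. The lowest points of the fibres of the sphere bundle define a section $\iota\co Q\to\partial M$. In $\hat Z$ it is homotopic to the zero section at a level $b\ll0$.

All periodic Reeb orbits of $\hat Z$ lie in $M$. Indeed, any other periodic orbit would contain a vertical segment outside $M$ with both ends on $\varphi(\partial M)$. The vertical line through this segment has no further point on $\varphi(\partial M)$. So the whole line lies in $\hat Z\setminus\Int M$ and is a non-periodic orbit, a contradiction.

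Consequently $\hat Z$ has no short orbits, and $\iota\co Q\to M$ is a homotopy equivalence by Theorem \ref{thm:general}. Push $\iota(Q)$ into the interior of $M$. Let $M_0\cong D(T^*Q\oplus\underline\R)$ be a tubular neighbourhood of the result, and set
\[
X:=M\setminus\Int M_0\,.
\]

\begin{prop}\label{prop:hcob}
For $n\geq2$ the manifold $X$ is an $h$-cobordism.
\end{prop}

\begin{proof}
The core of $M_0$ has codimension $n+1\geq3$, so $\pi_1X=\pi_1M$. Both $\partial M_0$ and $\partial M$ are $S^n$-bundles over $Q$, and their inclusions into $X$ are isomorphisms on $\pi_1$. With coefficients in $\Z[\pi_1M]$, excision gives $H_*(X,\partial M_0)=H_*(M,M_0)=0$. So $\partial M_0\to X$ is a homotopy equivalence. By duality $H_*(X,\partial M)$ vanishes with the same coefficients, and $\partial M\to X$ is a homotopy equivalence too.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} and Corollary \ref{cor:product}}]
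The Whitehead group of $\Z^n$ vanishes \cite{bhs}. For $n\geq3$ the $s$-cobordism theorem \cite{mil} shows that $X$ is a product. Hence $M$ is diffeomorphic to $M_0$.

A $5$-dimensional $s$-cobordism with fundamental group $\Z^2$ is a topological product \cite[Theorem 7.1A]{fq}. So for $n=2$ the manifold $M$ is homeomorphic to $T^2\times D^3$. The smooth structures on $T^2\times\R^3$ are classified by homotopy classes of maps from $T^2$ to the $2$-connected space $\mathrm{TOP}/\mathrm O$, see \cite[Essays IV and V]{ks}. Hence $\Int M$ is diffeomorphic to $T^2\times\R^3$.

For $n=1$ the manifold $M$ is orientable with torus boundary and $\pi_1M=\Z$. The loop theorem provides a compressing disc. Cutting along it leaves a simply connected manifold with boundary $S^2$, which is a ball by Perelman's theorem \cite{mt}. So $M$ is a solid torus.
\end{proof}

\begin{rem}\label{rem:five}
Let $d+m=5$. Homotopy equivalences $M\to T^d\times D^m$ that restrict to a diffeomorphism of the boundaries are classified by $H^{3-m}(T^d;\Z_2)$. This is the theorem of Hsiang--Shaneson and Wall \cite[Section 15A]{wall}; the PL and the smooth classification agree in this dimension.

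For $n=2$ and $d\in\{1,2\}$ we have $M\simeq T^d$, and $\partial M\to M$ is an isomorphism on $\pi_1$, by \cite[Section 4]{bsz} and Section \ref{subsec:cobordism}, respectively. So the given diffeomorphism $\partial M\to T^d\times S^{m-1}$ extends to such a homotopy equivalence. For $d=1$ the group above is zero, and $M$ is diffeomorphic to $S^1\times D^4$. For $d=2$ it is $\Z_2$. We do not know whether its non-trivial element occurs.
\end{rem}

\section{Appendix: Modifications with prescribed periodic orbits}

The examples for Theorem \ref{thm:sharp} are obtained by performing Weinstein's surgery \cite{wei} in a family along a contact type hypersurface. For $m=1$ below this is a form of the contact fibre connected sum \cite[Section 7.4]{gei}. We need an explicit model in order to control all periodic orbits.

\subsection{A model hypersurface}\label{subsec:model}

Let $(F,\lambda_F)$ be a connected exact symplectic manifold of positive dimension with Liouville vector field $Y_F$. Let $K$ be the boundary of a compact domain out of which $Y_F$ points. Using a collar of $K$, choose a compactly supported function $\chi\co F\to[0,1]$ with $K=\{\chi=1/2\}$ and $\rmd\chi(Y_F)\leq0$, the inequality being strict along $K$. Choose a smooth function $\kappa\co[0,\infty)\to[0,1]$ with $\kappa(0)=1$, $\kappa'<0$ on $[0,1/64)$ and $\kappa=0$ on $[1/64,\infty)$.

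For $m\in\{1,2\}$ equip $\R^m\times\R^m\times F$ with the form $\Lambda=2x\cdot\rmd y+y\cdot\rmd x+\lambda_F$. Its Liouville vector field is $Y=2x\partial_x-y\partial_y+Y_F$. Set
\[
G:=1-|y|^2-2\kappa(|x|^2)\chi\,,\qquad\Sigma_m:=\{G=0\}\,.
\]
Each term of
\[
\rmd G(Y)=2|y|^2-8|x|^2\kappa'\chi-2\kappa\,\rmd\chi(Y_F)
\]
is non-negative. Suppose the first two vanish at a point of $\Sigma_m$. Then $y=0$ and $\kappa\chi=1/2$, hence $x=0$ and $\chi=1/2$. So the point lies in $\{0\}\times\{0\}\times K$, where the third term is positive.

Thus $\Sigma_m$ is a smooth hypersurface on which $\Lambda$ is a contact form. Its Reeb vector field is a positive multiple of the Hamiltonian vector field of $G$. The flow of the latter preserves $\chi$ and satisfies
\[
\dot x=2y\,,\qquad\dot y=-4\kappa'\chi\,x\,,\qquad
\frac{\rmd}{\rmd t}(x\cdot y)=2|y|^2-4|x|^2\kappa'\chi\,.
\]
The last expression is positive away from the invariant set $\{0\}\times\{0\}\times K$. Hence {\it the periodic Reeb orbits of $\Sigma_m$ are those of $(K,\lambda_F)$, with the same periods.}

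Outside the compact set where $|x|\leq1/8$ and the $F$-coordinate lies in $\supp\chi$, the hypersurface is given by $|y|=1$. Every point of $\Sigma_m$ can be joined to this part by increasing $|x|$.

\subsection{Killing a circle}\label{subsec:kill}

Let $m=2$. On $\{|y|=1\}$ write $y=\rme^{\rmi q}$ and $x=(b+\rmi p)y$. Then $\Lambda=\rmd b+p\,\rmd q+\lambda_F$. So $\Sigma_2$ agrees with $\R\times T^*S^1\times F$ outside a compact subset of $\{|p|\leq1/8\}$.

The $q$-circle is contractible in $\Sigma_2$. Indeed, the circle $\{x=0,\,|y|^2=1-2\chi\}$ shrinks to a point as its $F$-coordinate moves from $\{\chi=0\}$ to $K$.

\begin{rem}\label{rem:weinstein}
Suppose that the boundary $K$ of a Liouville domain with completion $V$ has no periodic Reeb orbit. With $F=V$ we obtain an aperiodic modification of $\R\times A\times V$ in which $e_1$ is contractible. For it the conclusion of Theorem \ref{thm:general} fails.
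\end{rem}

\subsection{Adding circles}\label{subsec:add}

Let $m=1$. Outside a compact set the {\bf handle} $\Sigma_1\cap\{|x|<1/4\}$ consists of the two slabs $y=\pm1$. With $b=xy$, each is a copy of $\{|b|<1/4\}\times F$ with the form $\rmd b+\lambda_F$.

In $\R\times F$ replace the slabs about $b=1$ and $b=3$ by one handle, and the slabs about $b=2$ and $b=4$ by another. The result $\hat Z$ is connected and agrees with $\R\times F$ outside a compact set. It has a projection to $F$, and $\chi$ is a first integral of its Reeb flow. Label the five regions outside the slabs $0,\ldots,4$ from bottom to top.

Consider an orbit that enters a handle, necessarily through the bottom of a slab.
\begin{itemize}
\item If $\chi<1/2$, then $y$ never vanishes, and the orbit leaves through the top of the same slab. The regions are visited in the order $0,1,2,3,4$.
\item If $\chi>1/2$, then $x$ never vanishes, and the orbit leaves through the top of the other slab. The regions are visited in the order $0,3,2,1,4$.
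\item If $\chi=1/2$, then $xy$ vanishes only on the invariant set $x=y=0$. The orbit never leaves the handle.
\end{itemize}
So every periodic orbit is contained in a handle. The periodic orbits of $\hat Z$ are thus those of two copies of $K$.

Go from region $0$ to region $3$ through the first handle, and return outside $\supp\chi$. This loop crosses the properly embedded hypersurface $\{b=3/2\}$ exactly once. The dual class in $H^1(\hat Z;\R)$ is therefore non-zero, and it vanishes on the retract $\{0\}\times F$. Hence the first Betti number of $\hat Z$ exceeds that of $F$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:sharp}}]
It suffices to construct suitable modifications $\hat Z$. Indeed, the modified set lies in the interior of $T^n\times P$ for a smooth, strictly convex body $P$ in the $(b,p)$-space of the open model. The hypersurface $T^n\times\partial P$ bounds a compact deformation retract $M$ of $\hat Z$, and its inclusion is a contact embedding.

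(a) Apply Section \ref{subsec:add} to $F=\Int(A)^k\times T^*T^{n-k}$ with $\lambda_F=\sum p_j\rmd q_j$ and $K=\{|p|=t\}$, where $t<1/4$ is close to $1/4$. The periodic orbits of $K$ project to closed geodesics of the flat torus and have period at least $2\pi t$. They are not contractible in $F$, and hence not in $\hat Z$. The first Betti number of $\hat Z$ is greater than $n$.

(b) Take the same $F$, and let $t<\pi$ be close to $\pi$. A closed disc of area $t$ embeds symplectically into $\Int A$. So the closed ball of capacity $t$ embeds symplectically into $F$. Choose a compactly supported function $H$ such that $\lambda_F=\sum p_j\rmd q_j+\rmd H$ is the radial Liouville form near this ball. The shear $b\mapsto b+H$ identifies $\rmd b+\lambda_F$ with $\alpha_Z$. Apply Section \ref{subsec:add} to the boundary $K$ of the ball. All periods are at least $t$, and the first Betti number is again greater than $n$.

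(c) Apply Section \ref{subsec:kill} to $F=T^*T^{n-1}$ and the cosphere bundle $K$ of large radius $t$. As in (a), all periodic orbits are non-contractible and have period at least $2\pi t$. If $M$ were homotopy equivalent to $T^n$, then $H_2(M,\partial M)\cong H^{2n-1}(M)$ would vanish, since $n\geq2$. Then $H_1(\partial M)\to H_1(M)$ would be injective, whereas $e_1$ lies in its kernel.
\end{proof}

\end{document}
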